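\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\HG}[1]{$(\mathbf H_{\cG}^{#1})$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
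\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Jointly pseudo-monotone SEIs]
{Stochastic Evolution Inclusions with Jointly Pseudo-Monotone Drift and Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a stochastic evolution inclusion in a Gelfand triple has a
(probabilistically) weak solution when its drift and noise are coercive and
pseudo-monotone as a pair. Both may be multi-valued, the noise may depend
nonlinearly on the gradient, and the coefficients may be discontinuous along
directions in which the noise is non-degenerate. Under an Osgood-type growth
condition the triple need not be compact. In a compact triple much faster growth
is allowed, provided that the noise does not concentrate in time.

Counterexamples show that the weight of the noise in the joint condition is
optimal, and that for noise of critical size the Osgood condition is the exact
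threshold for solvability, even in compact triples. Applications include
multi-valued quasilinear equations with gradient noise and three-dimensional
Bingham fluids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stochastic evolution inclusions (SEIs) of the form
\begin{equation}\label{sei}
dX(t)+\big[\cA(t,X(t))+B(t,X(t))\big]dt\ni\sigma(t,X(t))dW(t),\qquad X(0)=x_0,
\end{equation}
with $\cA$ maximal monotone, describe randomly forced media whose constitutive
law has a jump. Phase transitions, sandpiles and viscoplastic flows are typical
cases.

The finite-dimensional theory goes back to Kr\'ee \cite{Kre} and C\'epa
\cite{Ce}. Infinite-dimensional inclusions were studied by Zhang \cite{Zh}, Liu
and Stephan \cite{LS}, and Gess and T\"olle \cite{GT}. The work closest to ours
is that of Fan, Hong and Liu \cite{FHL}, who used a generalized Yosida
approximation to solve \eqref{sei} for pseudo-monotone $B$ and every coercivity
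exponent $\alpha>1$. Our aim is to extend their existence theorem, above all in
what it asks of the noise, and to find out where such an extension has to stop.

\subsection{Variational framework}
Let $V$ be a separable reflexive Banach space, densely and continuously embedded
in a Hilbert space $H$, so that $V\subset H\subset V^*$. The three norms are
written $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$, and are normalized by
$|\cdot|\le\|\cdot\|$. Both the duality and the inner product of $H$ are written
$\la\cdot,\cdot\ra$. The process $W$ is a cylindrical Wiener process on a
separable Hilbert space $U$. We write $(\mathcal L_2,\|\cdot\|_2)$ for the
Hilbert--Schmidt operators from $U$ to $H$, and $\mathcal L_1$ for the trace
class of $H$.

In the theory of Pardoux \cite{Pa} and Krylov and Rozovskii \cite{KR},
monotonicity is imposed on drift and noise together, and so the noise may depend
on the gradient of the solution. Monotonicity was localized by Liu and R\"ockner
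\cite{LR} and by R\"ockner, Shang and Zhang \cite{RSZ}, and coercivity was
relaxed by Hong, Li and Liu \cite{HLL}. For drifts that are only pseudo-monotone,
however, \cite[Corollary 2.7]{RSZ} and \cite[Theorem 3.1]{FHL} treat the noise as
a compact perturbation: the embedding $V\subset H$ is compact, and $\sigma$ is
continuous and of linear growth in the norm of $H$. The drift must grow at most
like $\|x\|^{\alpha-1}$, and in \cite{FHL} the spaces $V$ and $V^*$ are uniformly
convex. Bechtel and Veraar \cite{BV} admit gradient noise without monotonicity for
quasilinear systems that are linear in the gradient, under a symmetry condition
and for initial data of positive smoothness.

We regard drift and noise as a single set-valued map
$\cG:[0,T]\times V\to2^{V^*\times\mathcal L_2}$ and study
\begin{equation}\label{main}
dX(t)+\eta(t)dt=\Sigma(t)dW(t),\qquad(\eta(t),\Sigma(t))\in\cG(t,X(t)),\qquad
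X(0)=x_0\in H.
\end{equation}
Inclusion \eqref{sei} is the case $\cG=(\cA+B)\times\{\sigma\}$. Our main result,
Theorem \ref{T1}, goes beyond \cite[Theorem 3.1]{FHL} in four ways.
\begin{enumerate}[(i)]
\item The noise may be multi-valued and of the same order as the dissipation. The
only structural condition is pseudo-monotonicity of the pair (Definition
\ref{Dpm}).
\item Continuity is not required along directions in which the noise is
non-degenerate. Krylov's theorem on equations with measurable coefficients
\cite[Section 2.6]{K80} is a special case.
\item Uniform convexity is never needed. Compactness of $V\subset H$ is not
needed under an Osgood-type condition, which admits drifts of size
$\|x\|^{\alpha-1}\log\|x\|$.
\item In the setting of \cite{FHL}, the operator $\cA$ may grow arbitrarily, and
$B$ may grow like $\|x\|^r$ for any $r<\alpha$.
\end{enumerate}

In the proof we record mollified Galerkin approximations, together with their
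drift, covariance and dissipation, in one occupation measure. Pseudo-monotonicity
makes a certain energy defect non-negative at almost every point of the limit
measure. The main task is to show that its mean vanishes. In compact triples we
compare the solution with its own value at a nearby earlier time, which requires
no It\^o formula for $|X|^2$. In general triples we use the distance to large
balls of $V$ as a Lyapunov function. This shows that the dissipation is uniformly
integrable in time, so that the limit cannot acquire a singular martingale part.

Several ingredients are borrowed. Occupation measures, and convexity in the pair
(drift, covariance), come from relaxed control \cite{ENJ,HL}. The use of
pseudo-monotonicity at fixed times is due to Landes and Mustonen \cite{LM} and
Hirano \cite{Hi}; see also \cite{KaR}. Choosing a good truncation level by a
pigeonhole argument is familiar from Lipschitz truncation \cite{DRW}.

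\subsection{Non-existence}
One might hope that coercivity and pseudo-monotonicity alone give a solution, at
least in a compact triple. Theorem \ref{T2} shows that this is false. Whenever the
Osgood condition fails, there is an equation in a compact triple which is solvable
without noise, but has no solution once a coercive, $H$-continuous noise is added.
The same theorem shows that the weight of the noise in our notion of
pseudo-monotonicity cannot be lowered.

Section 2 introduces pseudo-monotone pairs and an energy inequality. Existence is
proved in Section 3 and non-existence in Section 4. Section 5 treats quasilinear
inclusions, Bingham fluids and discontinuous coefficients. The Appendix states the
classical results that we quote.

\section{Preliminaries}

We fix an orthonormal basis $\{e_i\}\subset V$ of $H$ whose span is dense in $V$
(with $e_i=0$ for $i>\dim H$). Put $H_m=\operatorname{span}\{e_1,\dots,e_m\}$,
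$P_ma=\sum_{i\le m}\la a,e_i\ra e_i$, $Q_m=I-P_m$ and
$\tr_mc=\sum_{i\le m}\la ce_i,e_i\ra$. A map is called \emph{bounded} if it is
bounded on bounded sets.

\subsection{Pseudo-monotone pairs}
Recall that a bounded $B:V\to V^*$ is pseudo-monotone \cite{Br,BH} if $x_n\wto x$
and $\limsup\la B(x_n),x_n-x\ra\le0$ imply $B(x_n)\wto B(x)$ and
$\la B(x_n),x_n-x\ra\to0$. For $G:V\to2^{V^*\times\mathcal L_2}$ we set
\[
\widehat G(x)=\{(a,bb^*):(a,b)\in G(x)\}\subset V^*\times\mathcal L_1 .
\]

\begin{definition}\label{Dpm}
Let $G$ and $\rho:V\to[0,\infty)$ be bounded. Consider sequences $x_n\wto x$ in $V$
and $(a_n,b_n)\in G(x_n)$ such that $a_n\wto a$ in $V^*$ and $b_nb_n^*\to c$ in
the weak operator topology, and put
\begin{equation}\label{qn}
q_n=2\la a_n,x_n-x\ra-\tr(b_nb_n^*-c)+\rho(x_n)|x_n-x|^2 .
\end{equation}
We call $G$ \emph{$\rho$-pseudo-monotone} if $\limsup q_n\le0$ implies $q_n\to0$
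and $(a,c)\in\widehat G(x)$. Given a subspace $E\subset V$, we add the words
\emph{modulo $E$} if this is required only of sequences such that, for each
$v\in E$, $\la x_n-x,v\ra=0$ for all large $n$.
\end{definition}

By Fatou's lemma, $c\in\mathcal L_1$ and $\liminf\tr(b_nb_n^*-c)\ge0$. This trace
measures the part of the noise that escapes to high frequencies. Passing to
subsequences shows that, for such $G$, every admissible sequence satisfies
$\liminf q_n\ge0$.

The next criterion, proved by Minty's method, covers all our applications.

\begin{proposition}\label{Pminty}
Let $\cA:V\to2^{V^*}$, $B:V\to V^*$, $A:V\times V\to V^*$,
$\sigma:V\times V\to\mathcal L_2$ and $N:V\to[1,\infty)$ be bounded. Assume that
\begin{enumerate}[(i)]
\item $\cA$ is maximal monotone with domain $V$, and $B$ is pseudo-monotone;
\item $A(u,\cdot)$ is hemicontinuous, and $A(\cdot,x)$, $\sigma(\cdot,x)$ are
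sequentially weak-to-strong continuous;
\item $N$ is continuous and weakly sequentially lower semicontinuous, and for all
$u,x,y\in V$, $v\in\cA(x)$, $w\in\cA(y)$,
\begin{equation}\label{semi}
2\la v-w+A(u,x)-A(u,y),x-y\ra-\|\sigma(u,x)-\sigma(u,y)\|_2^2
\ge-(N(x)+N(y))|x-y|^2 .
\end{equation}
\end{enumerate}
Then $G(x)=(\cA(x)+A(x,x)+B(x))\times\{\sigma(x,x)\}$ is $4N$-pseudo-monotone.
\end{proposition}

\begin{proof}
Let $\limsup q_n\le0$. It suffices to reach the conclusion along a subsequence of
any given subsequence. So we may assume $a_n':=a_n-B(x_n)\wto a'$ and $b_n\wto b$
in $\mathcal L_2$. Then $c\ge bb^*$, and
\begin{gather*}
q_n=q_n'+2\la B(x_n),x_n-x\ra+\tr(c-bb^*)+o(1),\\
q_n':=2\la a_n',x_n-x\ra-\|b_n-b\|_2^2+4N(x_n)|x_n-x|^2 .
\end{gather*}
If $y$ is close to $x$, then $N(y)\le2N(x)\le3N(x_n)$ for large $n$. Apply
\eqref{semi} to $(x_n,x_n,y)$ and expand around the weak limits. For
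$w\in\cA(y)$ this gives
\begin{equation}\label{minty}
\liminf q_n'\ge2\la a'-w-A(x,y),y-x\ra+\|b-\sigma(x,y)\|_2^2-C|x-y|^2 .
\end{equation}
In particular $\liminf q_n'\ge\|b-\sigma(x,x)\|_2^2$. Thus each of the three terms
of $q_n$ has a non-negative lower limit, and all three tend to $0$. It follows that
$q_n\to0$, $b=\sigma(x,x)$, $c=bb^*$ and $B(x_n)\wto B(x)$.

Now take $y=x+sz$ in \eqref{minty}, divide by $s$ and let $s\downarrow0$. Since
$\cA$ is bounded and demiclosed, we find $w\in\cA(x)$ with
$\la a'-A(x,x),z\ra\le\la w,z\ra$. Here $z$ is arbitrary and $\cA(x)$ is closed and
convex. Hence $a'-A(x,x)\in\cA(x)$.
\end{proof}

\subsection{Truncation and an energy inequality}
A \emph{gauge} is a continuous, non-decreasing, concave function
$\phi:[0,\infty)\to(0,\infty)$. It is an \emph{Osgood gauge} if
\begin{equation}\label{osg}
\int_1^\infty\frac{\phi(s)}{s^2}\,ds=\infty .
\end{equation}
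Examples are $1+s$ and $(e^2+s)/\log(e^2+s)$.

\begin{lemma}\label{Losg}
Let $\phi$ be an Osgood gauge and $C,\eps,L>0$. There is $L'>L$ such that every
measure $\varkappa$ on $[0,\infty)$ with $\int\phi\,d\varkappa\le C$ satisfies
$\lambda\varkappa([\lambda,\infty))\le\eps$ for some $\lambda\in[L,L']$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
$\int_L^\infty\phi'(\lambda)\varkappa([\lambda,\infty))d\lambda\le C$ and
$\int_L^\infty\phi'(\lambda)\lambda^{-1}d\lambda
=\int_L^\infty(\phi(s)-\phi(L))s^{-2}ds=\infty$. Choose $L'$ with
$\eps\int_L^{L'}\phi'(\lambda)\lambda^{-1}d\lambda>C$.
\end{proof}

Let $K_\lambda=\{v\in V:\|v\|\le\lambda\}$. A non-empty closed convex set
$K\subset K_\lambda$ is weakly compact, hence closed in $H$. The nearest-point
projection $\pr_K:H\to K$ satisfies
\begin{equation}\label{proj}
|\pr_Kz-\pr_Kz'|^2\le\la z-z',\pr_Kz-\pr_Kz'\ra\le2\lambda\|z-z'\|_* .
\end{equation}
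So it maps $V^*$-continuous paths in $H$ to paths that are continuous in $H$ and
weakly continuous in $V$.

We need one half of the It\^o formula of \cite{KR}, under weaker integrability.

\begin{proposition}\label{Plow}
Let $X=x_0-\int_0^\cdot\eta\,dt+M$, where $\eta$ is progressively measurable in
$V^*$ and $M$ is a continuous local martingale in $H$ with $M(0)=0$ and covariance
$\int_0^\cdot c\,dt$. Suppose that $X\in V$ a.e. Let $\theta\le T$ be a stopping
time such that $|X|\le R$ on $[0,\theta]$ and, for some Osgood gauge $\phi$,
\[
\E\int_0^\theta\big(\|\eta\|_*\phi(\|X\|)+\la\eta,X\ra^++\tr c\big)dt<\infty .
\]
Then $\E\int_0^\theta|\la\eta,X\ra|dt<\infty$, and
\begin{equation}\label{low}
\E|X(\theta)|^2+\E\int_0^\theta\big(2\la\eta,X\ra-\tr c\big)dt\ge|x_0|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $m$ and $\lambda\ge\sup_{|z|\le R}\|P_mz\|$. Put $K=K_{2\lambda}\cap Q_mH$ and
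$\Psi(z)=\max_{v\in K}(2\la z,v\ra-|v|^2)$. The maximum is attained at $\pr_Kz$,
and
\[
\Psi(z)\le|Q_mz|^2,\qquad\Psi(z')\ge\Psi(z)+2\la z'-z,\pr_Kz\ra .
\]
Apply the second inequality to consecutive values $X(t_j\wedge\theta)$ along a
partition of $[0,T]$, sum, and take expectations. The martingale terms vanish.
Since $\pr_KX$ is bounded and weakly continuous in $V$, refining the partition gives
\[
\E|Q_mX(\theta)|^2\ge\Psi(x_0)-2\E\int_0^\theta\la\eta,\pr_KX\ra dt .
\]
Add the finite-dimensional It\^o formula for $\E|P_mX(\theta)|^2$. The vector
$P_mX+\pr_KX$ lies in $K_{3\lambda}$, and equals $X$ when $\|X\|<\lambda$. Therefore
\begin{multline*}
\E|X(\theta)|^2+\E\int_0^\theta\big(2\la\eta,X\ra\one_{\{\|X\|<\lambda\}}-\tr_mc\big)dt\\
\ge|P_mx_0|^2+\Psi(x_0)-6\lambda\,\E\int_0^\theta\one_{\{\|X\|\ge\lambda\}}\|\eta\|_*dt .
\end{multline*}
By Lemma \ref{Losg} the last term tends to $0$ along some sequence
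$\lambda\to\infty$. Also $\Psi(x_0)\to|Q_mx_0|^2$, because $Q_mV$ is dense in
$Q_mH$. Apply monotone convergence to $\la\eta,X\ra^\pm$, and then let $m\to\infty$.
\end{proof}

\section{Existence of weak solutions}

\subsection{Main results}

\begin{definition}
A \emph{(probabilistically) weak solution} of \eqref{main} consists of a stochastic
basis, a cylindrical Wiener process $W$, an adapted process $X$ with weakly
continuous paths in $H$, and a progressively measurable process $(\eta,\Sigma)$ in
$V^*\times\mathcal L_2$, such that
\begin{enumerate}[(i)]
\item $X(t)\in V$ and $(\eta(t),\Sigma(t))\in\cG(t,X(t))$, $dt\otimes\PP$-a.e.;
\item $\int_0^T(\|\eta\|_*+\|\Sigma\|_2^2)dt<\infty$ a.s.;
\item a.s., $X(t)=x_0-\int_0^t\eta\,ds+\int_0^t\Sigma\,dW$ in $V^*$ for all $t\in[0,T]$.
\end{enumerate}
\end{definition}

All growth conditions are expressed through the \emph{dissipation}
\[
D=2\la a,x\ra-\|b\|_2^2,\qquad(a,b)\in\cG(t,x).
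\]
Let $\Theta(t,x,a,b)\ge0$. We write $\Theta=O(D)$ if for every $R$ there are $C>0$
and $g\in L^1(0,T)$ such that
\[
\Theta\le CD+g(t)\qquad\text{whenever }|x|\le R\text{ and }(a,b)\in\cG(t,x).
\]
We write $\Theta=o(D)$ if $C$ can be taken arbitrarily small, with $g$ depending on
$C$. For instance, if $\|x\|^\alpha=O(D)$, then $\|x\|^r=o(D)$ for $0\le r<\alpha$.
Lebesgue null sets of times are ignored throughout. Our hypotheses are as follows.

\begin{enumerate}
\item[\HG1] (Measurability and convexity): $\cG$ has a Borel graph and a Borel
selection $(a^0,b^0)$. Each $\widehat\cG(t,x)$ is closed and convex in
$V^*\times\mathcal L_1$.
\item[\HG2] (Pseudo-monotonicity): There are a Borel function $\rho\ge0$ on
$[0,T]\times V$ and a subspace $E\subset V$ of at most countable algebraic
dimension, possibly $\{0\}$, such that $\cG(t,\cdot)$ is
$\rho(t,\cdot)$-pseudo-monotone modulo $E$. For each finite-dimensional
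$E'\subset E$ and each $L$ there is $\kappa>0$ with
\[
\|b^*v\|_U\ge\kappa|v|\qquad\text{for }v\in E',\ \|x\|\le L,\ (a,b)\in\cG(t,x).
\]
\item[\HG3] (Coercivity and growth): For some continuous, non-decreasing and
unbounded $\psi\ge0$,
\[
\psi(\|x\|)+\|b\|_2^2+\rho(t,x)=O(D),\qquad\|a\|_*=o(D).
\]
\item[\HG4] (Non-explosion): For some $0\le f\in L^1(0,T)$ and all $(a,b)\in\cG(t,x)$,
\[
D+\frac{2\|b^*x\|_U^2}{1+|x|^2}\ge-f(t)(1+|x|^2).
\]
\end{enumerate}

\begin{theorem}\label{T1}
Assume \HG1--\HG4 and one of the following conditions:
\begin{enumerate}[(a)]
\item the embedding $V\subset H$ is compact, and $\|b^*v\|_U^2=o(D)$ for each $v\in V$;
\item $\|a\|_*\,\phi(\|x\|)=O(D)$ for some Osgood gauge $\phi$.
\end{enumerate}
Then \eqref{main} has a weak solution for every $x_0\in H$. In case $(b)$ its paths
are continuous in $H$. If in addition
\begin{equation}\label{extra}
D\ge\psi(\|x\|)-f(t)(1+|x|^2),\qquad\|b^*x\|_U^2\le f(t)(1+|x|^2)^2,
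\end{equation}
then this solution satisfies, for every $p\ge2$,
\begin{equation}\label{mom}
\E\sup_{t\le T}|X(t)|^p+\E\Big(\int_0^T\psi(\|X(t)\|)dt\Big)^{p/2}\le C_p(1+|x_0|^p).
\end{equation}
\end{theorem}

\begin{rem}
(i) Condition \HG1 holds for $\cG=F\times\{\sigma\}$ if $\sigma$ is Borel and $F$ is
measurable (in the sense of Effros) with non-empty closed convex values; see
\cite[Chapter III]{CV}. A time-independent maximal monotone operator with domain $V$
is measurable, since its support functions are upper semicontinuous.

(ii) Let $\alpha>1$, $\beta\ge0$, $1\le f\in L^1(0,T)$, and
\begin{equation}\label{defN}
N(t,x)=(f(t)+C\|x\|^\alpha)(1+|x|^\beta),\qquad\alpha'=\alpha/(\alpha-1).
\end{equation}
The customary assumptions $D\ge\delta\|x\|^\alpha-f(t)(1+|x|^2)$ and
$\|a\|_*^{\alpha'}\le N$ imply \HG3 with $\rho=4N$, \HG4, and (b) with
$\phi(s)=1+s$. Indeed, $\|b\|_2^2=2\la a,x\ra-D$. So under these assumptions
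\emph{joint pseudo-monotonicity can replace monotonicity in the existence theorem of
Krylov and Rozovskii}, for weak solutions and non-random coefficients. Neither
compactness nor any further smallness of the noise is needed. By Proposition
\ref{Pminty}, Theorem \ref{T1} also gives weak existence in the settings of
\cite{RSZ,HLL}.

(iii) Let $\Pi$ be the orthogonal projection onto a finite-dimensional $E$. Suppose
that $\cG(t,x)=G(t,\Pi x,x)$ and that each $G(t,z,\cdot)$ is
$\rho(t,\cdot)$-pseudo-monotone. Then $\cG(t,\cdot)$ is
$\rho(t,\cdot)$-pseudo-monotone modulo $E$, however $G$ depends on $z$. For
$V=H=E=\R^m$ we recover Krylov's theorem.
\end{rem}

For inclusion \eqref{sei} we obtain the following.

\begin{corollary}\label{C1}
Let $V\subset H$ be compact, let $\cA,B,\sigma$ be measurable, and let $N$ be as in
\eqref{defN}. Suppose that $\cA(t,\cdot)$ is maximal monotone with domain $V$, that
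$B(t,\cdot)$ is pseudo-monotone, and that $\sigma(t,\cdot)$ is continuous for the
norm of $H$. Suppose also that for some $\delta>0$ and all $v\in\cA(t,x)$,
\begin{gather*}
\la v,x\ra\ge\delta\|x\|^\alpha-f(t),\\
2\la B(t,x),x\ra\ge-f(t)(1+|x|^2),\qquad\|\sigma(t,x)\|_2^2\le f(t)(1+|x|^2).
\end{gather*}
Finally, assume that $\min_{v\in\cA(t,x)}\|v\|_*^{\alpha'}$ is dominated on each
ball of $V$ by an integrable function of $t$, and that
\[
\|B(t,x)\|_*^\gamma\le N(t,x)\qquad\text{for some }\gamma>1 .
\]
Then for every $x_0\in H$, \eqref{sei} has a weak solution satisfying \eqref{mom}
with $\psi(s)=s^\alpha$.
\end{corollary}

\begin{rem}\label{Rfhl}
Theorem 3.1 of \cite{FHL} assumes in addition that $\gamma=\alpha'$, that
$\min_{v\in\cA(t,x)}\|v\|_*^{\alpha'}\le N(t,x)$, and that $V,V^*$ are uniformly
convex. Under the first two of these, (b) holds (see Subsection \ref{Scor}). Then
$X$ is continuous in $H$ and $\eta\in L^{\alpha'}([0,T]\times\Omega;V^*)$, so that
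theorem is recovered in full. Under (a) alone we assert only weak continuity.
Uniqueness cannot be expected, since Peano's example satisfies all our hypotheses.
\end{rem}

\subsection{Approximating sequences}
Let $\|x\|\le L$. Using $\|a\|_*=o(D)$ with a constant $C\le1/(4L)$, we get
$\frac12\|a\|_*+C\|b\|_2^2\le g(t)$. Hence there is $g_L\in L^1(0,T)$ such that
\begin{equation}\label{loc}
\|a\|_*+\|b\|_2^2+|D|+\rho(t,x)\le g_L(t)\qquad\text{for }\|x\|\le L,\ (a,b)\in\cG(t,x).
\end{equation}
In case (a) the last term of \eqref{qn} tends to $0$, so there we take $\rho=0$. By
the Gram--Schmidt procedure we may assume $E\subset\bigcup_nH_n$.

For $n>|x_0|$ let $L_n=1+\max\{\|y\|:y\in H_n,\ |y|\le n\}$. Choose
$0<\eps_n\le1/n$ with $n\eps_n\|g_{L_n}\|_{L^1}\to0$. Let $\zeta_n$ be a random
vector with a smooth density on $H_n$ and $\|\zeta_n\|\le\eps_n$. For $y\in H_n$ put
\begin{gather*}
\tilde a_n(t,y)=\E P_na^0(t,y+\zeta_n),\qquad
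\tilde c_n(t,y)=\E P_n(b^0b^{0*})(t,y+\zeta_n)P_n,\\
\tilde\rho_n(t,y)=\E\rho(t,y+\zeta_n).
\end{gather*}
These functions are continuous in $y$. By \eqref{loc} and Proposition \ref{Asv}, the
equation
\[
dX_n=-\tilde a_n(t,X_n)dt+\tilde c_n(t,X_n)^{1/2}dW_n,\qquad X_n(0)=P_nx_0,
\]
has a weak solution in $H_n$, which we stop when $|X_n|$ reaches $n$. We take
$\zeta_n$ independent of the filtration $(\cF^n_t)$ of this solution, and set
\[
Y_n=X_n+\zeta_n,\quad(a_n,b_n,\rho_n)=(a^0,b^0,\rho)(t,Y_n),\quad
D_n=2\la a_n,Y_n\ra-\|b_n\|_2^2 .
\]
Let $\Lambda_n=\int_0^\cdot\tilde\rho_n(t,X_n)dt$, and for integers $R>|x_0|$ let
$\tau_n^R=\inf\{t:|X_n(t)|\ge R\}\wedge T$. When $R$ is fixed we write $\tau_n$ and
consider only $n\ge R$.

Let $u\in C^2(H_n)$ and $s\le t$, let $\theta\le\tau_n$ be a stopping time, and let
$\varphi$ be bounded and $\cF_s^n$-measurable. It\^o's formula and Fubini's theorem give
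\begin{multline}\label{dyn}
\E\varphi\big[u(X_n(t\wedge\theta))-u(X_n(s\wedge\theta))\big]\\
=\E\varphi\int_{s\wedge\theta}^{t\wedge\theta}
\Big(-\la a_n,\nabla u(X_n)\ra+\tfrac12\tr\big(P_nb_nb_n^*P_n\nabla^2u(X_n)\big)\Big)dr .
\end{multline}
We shall replace $X_n$ by $Y_n$ in $\la a_n,X_n\ra$, $\rho_n|X_n|^2$,
$\|b_n^*X_n\|_U^2$ and $(1+|X_n|^2)^{-1}$. By \eqref{loc}, the resulting error in each
integrand below is at most
\[
r_n(t):=Cn\eps_ng_{L_n}(t),\qquad\text{and}\qquad\|r_n\|_{L^1}\to0 .
\]
From now on, integrability on $\{t\le\tau_n\}$ refers to $dt\otimes\PP$.

\begin{lemma}\label{Lapr}
We have $\PP(\tau_n^R<T)\le C/\log(1+R^2)$, with $C$ independent of $n$ and $R$. For
fixed $R$, every $O(D)$ quantity, evaluated at $(t,Y_n,a_n,b_n)$, is bounded in $L^1$
on $\{t\le\tau_n\}$, and so is $|D_n|$. Every $o(D)$ quantity is uniformly integrable
there.
\end{lemma}

\begin{proof}
For $u(y)=\log(1+|y|^2)$, \HG4 bounds the integrand in \eqref{dyn} by $f+r_n$. This
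gives the first claim. The choice $u(y)=|y|^2$ gives
$\E\int_0^{\tau_n}D_ndt\le|x_0|^2+\|r_n\|_{L^1}$. By \HG3 there is
$0\le g\in L^1(0,T)$, depending on $R$, with
\begin{equation}\label{Dlow}
D_n+g\ge0\qquad\text{on }\{t\le\tau_n\}.
\end{equation}
Thus $|D_n|$ is bounded in $L^1$. The rest follows from the definitions of $O(D)$ and
$o(D)$.
\end{proof}

The next lemma is what allows noise of critical size.

\begin{lemma}\label{Lui}
In case $(b)$, $D_n$ is uniformly integrable on $\{t\le\tau_n\}$. Moreover, for all
$\delta>0$,
\begin{equation}\label{near}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}
\PP\Big(\sup_{t\le\tau_n}\dist_H(X_n(t),K_\lambda)>\delta\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\ge2$ let $K=K_{\lambda+2}\cap H_n$ and $u(y)=|y-\pr_Ky|^2$ on $H_n$. The
gradient $\nabla u(y)=2(y-\pr_Ky)$ is $2$-Lipschitz. If $\|Y_n\|<\lambda$, then
$\|X_n\|<\lambda+1$, and $u$ vanishes near $X_n$. Put
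$I=\one_{\{\|Y_n\|\ge\lambda\}}$ and apply \eqref{dyn} to mollifications of $u$. For
stopping times $\theta\le\tau_n$ we get
\[
\E u(X_n(\theta))\le u(P_nx_0)+\E\int_0^\theta
I\big(-2\la a_n,X_n-\pr_KX_n\ra+\|b_n\|_2^2\big)dt .
\]
With $g$ from \eqref{Dlow}, it follows that
\begin{multline}\label{ui}
\E u(X_n(\theta))+\E\int_0^\theta I(D_n+g)dt\\
\le u(P_nx_0)+\|r_n\|_{L^1}+\E\int_0^{\tau_n}Ig\,dt
+4\lambda\,\E\int_0^{\tau_n}I\|a_n\|_*dt .
\end{multline}

Fix $\eps>0$ and $v\in\bigcup_mH_m$ with $|x_0-v|^2\le\eps$. By Lemma \ref{Lapr}, the
set $\{I=1,\ t\le\tau_n\}$ has measure at most $C_R/\psi(\lambda)$. So there is
$L\ge2+\|v\|$ such that, for $\lambda\ge L$ and large $n$, each of the first three
terms on the right of \eqref{ui} is at most $\eps$. By (b), Lemma \ref{Losg} applies
to the measures $\E\int_0^{\tau_n}\one_{\{\|Y_n\|\in\,\cdot\,\}}\|a_n\|_*dt$. It gives
$L'$, independent of $n$, and $\lambda=\lambda_n\in[L,L']$ for which the last term is
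at most $4\eps$.

Taking $\theta=\tau_n$, we obtain
$\E\int_0^{\tau_n}\one_{\{\|Y_n\|\ge L'\}}(D_n+g)dt\le7\eps$. On the complementary set
$|D_n|\le g_{L'}$. This proves uniform integrability. Stopping instead when $u(X_n)$
first reaches $\delta^2$ bounds the probability in \eqref{near} by $7\eps/\delta^2$
for all radii at least $L'+2$.
\end{proof}

By Lemmas \ref{Lapr} and \ref{Lui}, in both cases and for each $i$,
\begin{equation}\label{UI}
\|a_n\|_*,\quad\|b_n^*e_i\|_U^2,\quad\rho_n\quad
\text{are uniformly integrable on }\{t\le\tau_n\}.
\end{equation}

\subsection{Pre-compactness}
We identify vectors and operators with their coordinates in $\{e_i\}$. Consider the
Polish spaces
\begin{gather*}
\Omega=C([0,T])^\N\times C([0,T])\times[0,T]^\N\ni\omega=(X,\Lambda,(\tau^R)_R),\\
S=\R^\N\times\R^\N\times\R^{\N\times\N}\times\R\times[0,\infty)^2\ni
\xi=(y,a,c,d,\varrho,\ell).
\end{gather*}
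The norms of $V,H,V^*$, extended by $+\infty$, are lower semicontinuous on $\R^\N$ by
reflexivity. For $y\in V$, with $a^0,b^0,\rho$ evaluated at $(t,y)$, define
\[
\xi(t,y)=\big(y,\ a^0,\ b^0b^{0*},\ 2\la a^0,y\ra-\|b^0\|_2^2+\rho|y|^2,\ \rho,\
\|y\|\big)\in S .
\]
Let $\Xi_n=(X_n,\Lambda_n,(\tau_n^R)_R)$. Let $\mu_n$ be the image of $dt\otimes\PP$
under the map $(t,\Xi_n,\xi(t,Y_n(t)))$.

\begin{lemma}
The measures $\mu_n$ are tight on $[0,T]\times\Omega\times S$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lapr} we may stop at $\tau_n$, and every coordinate of $\xi(t,Y_n)$ is
bounded in measure. Averaging over $\zeta_n$ preserves \eqref{UI}. So $\Lambda_n'$,
and the drift and squared diffusion coefficient of $\la X_n,e_i\ra$, are uniformly
integrable. Split each coefficient at a large level. The bounded parts give tight
processes by Kolmogorov's criterion. The remainders are uniformly small in
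$L^1(\PP;C([0,T]))$ by Doob's inequality.
\end{proof}

Along a subsequence, $\mu_n\to\mu$ weakly, and the laws of $\Xi_n$ converge to a law on
$\Omega$, again written $\PP$. The $(t,\omega)$-marginal of $\mu$ is $dt\otimes\PP$,
and $y=X(t)$ holds $\mu$-a.e. because $\eps_n\to0$. By the portmanteau theorem,
$\tau^R$ is non-decreasing in $R$, $\PP(\tau^R<T)\to0$, and $|X|\le R$ on
$[0,\tau^R]$. In particular $X$ is weakly continuous in $H$. We write $\tau=\tau^R$.

The set $\{t=\tau\}$ is $\mu$-null. Hence, for an interval $J$ and a continuous
function $\Psi$,
\begin{equation}\label{fatou}
\int\one_{\{t\in J,\,t\le\tau\}}\Psi\,d\mu\le
\liminf_n\int\one_{\{t\in J,\,t\le\tau\}}\Psi\,d\mu_n,
\end{equation}
provided that the negative parts are uniformly integrable. The same holds for lower
semicontinuous $\Psi\ge0$.

\begin{lemma}\label{Ldef}
For $\mu$-a.e. $(t,\xi)$ we have $y\in V$, $\|y\|\le\ell$, $a\in V^*$,
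$0\le c\in\mathcal L_1$, and
\[
\Delta(\xi):=d-2\la a,y\ra+\tr c-\varrho|y|^2\ge0 .
\]
Moreover, $(a,c)\in\widehat\cG(t,y)$ $\mu$-a.e. on $\{\Delta=0\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $E_1\subset E_2\subset\cdots$ be finite-dimensional spaces with
union $E$, and let $\Pi_k$ be the orthogonal projection onto $E_k$. It depends on
finitely many coordinates. We claim that for $\mu$-a.e. $(t,\xi)$ there are
$y_k\in V$ with
\begin{equation}\label{supp}
\xi(t,y_k)\to\xi,\qquad\Pi_ky_k=\Pi_ky .
\end{equation}

Fix $k$, $L$, and put $m=\dim E_k$. For large $n$, \HG2 gives
$\Pi_k\tilde c_n(t,X_n)\Pi_k\ge\kappa^2$ on $E_k$ whenever $\|X_n\|\le L+1$. Apply
Krylov's estimate (Proposition \ref{Akr}) to $\Pi_kX_n$ and to the translates of a
measurable set $\Gamma\subset[0,T]\times E_k$. By Lemma \ref{Lapr} and the
independence of $\zeta_n$,
\begin{equation}\label{kry}
\mu_n\big(\ell\le L,\ (t,\Pi_ky)\in\Gamma\big)\le
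C_{R,L,k}\operatorname{Leb}(\Gamma)^{1/(m+1)}+T\,\PP(\tau_n^R<T).
\end{equation}
For $m=0$ this is trivial.

Let $O$ belong to a countable base of $S$ on whose members $\ell$ is bounded. The set
\[
\Gamma_O=\{(t,\Pi_kz):z\in V,\ \xi(t,z)\in O\}
\]
is analytic, hence Lebesgue measurable. Choose an open set $\Gamma_\eps$ containing
its complement, with $\operatorname{Leb}(\Gamma_\eps\cap\Gamma_O)<\eps$. Under
$\mu_n$, $\xi\in O$ implies $(t,\Pi_ky)\in\Gamma_O$. So \eqref{kry} bounds the
$\mu_n$-measure of the open set $\{\xi\in O,\ (t,\Pi_ky)\in\Gamma_\eps\}$ by
$C_{R,L,k}\eps^{1/(m+1)}+C/\log(1+R^2)$. The same bound holds for $\mu$. Let
$\eps\to0$ and then $R\to\infty$. We find that $\mu$-a.e., for all $k$ and $O$,
$\xi\in O$ implies $(t,\Pi_ky)\in\Gamma_O$. Taking neighbourhoods $O_k$ that shrink
to $\xi$ gives \eqref{supp}.

\textbf{Step 2.} In \eqref{supp} we have $\|y_k\|\to\ell$, so $a^0(t,y_k)$ and
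$b^0(t,y_k)$ are bounded by \eqref{loc}. Convergence of coordinates therefore gives
$y_k\wto y$ in $V$, $a^0(t,y_k)\wto a$ in $V^*$, and $(b^0b^{0*})(t,y_k)\to c$ in the
weak operator topology. This sequence is admissible modulo $E$. Since
$|y_k-y|^2=|y_k|^2-|y|^2+o(1)$, the quantity \eqref{qn} converges to $\Delta(\xi)$.
Now apply \HG2.
\end{proof}

Let $\cF^0_t$ be generated by $X(s)$, $\Lambda(s)$ and $s\wedge\tau^R$, for $s\le t$
and all $R$. The process $\one_{\{t\le\tau\}}$ is predictable for this filtration. Let
$\nu_{t,\omega}(d\xi)$ be the conditional law of $\xi$ under $\mu/T$, given the
predictable $\sigma$-field. By \eqref{fatou} and Lemma \ref{Lapr}, the function
$\|a\|_*+\tr c+|d|+\varrho$ is $\mu$-integrable on $\{t\le\tau\}$. So we may define
the predictable processes
\begin{gather}
(\eta,\bar c,\bar d,\bar\varrho)=\int(a,c,d,\varrho)\,d\nu,\nonumber\\
\bar\Delta=\int\Delta\,d\nu=\bar d-2\la\eta,X\ra+\tr\bar c-\bar\varrho|X|^2\ge0 .
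\label{defect}
\end{gather}

\begin{lemma}\label{Lmp}
For the usual augmentation of $(\cF_t^0)$, the process
$M=X-x_0+\int_0^\cdot\eta\,dt$ is a continuous local martingale in $H$ with
covariance $\int_0^\cdot\bar c\,dt$. Moreover $\Lambda=\int_0^\cdot\bar\varrho\,dt$.
\end{lemma}

\begin{proof}
In \eqref{dyn} take $\theta=\tau_n$ and $\varphi=\varphi(\Xi_n)$, where $\varphi$ is
bounded, continuous and $\cF_s^0$-measurable. Take $u(y)=y_i$ and $u(y)=y_iy_j$. By
\eqref{UI}, we may use \eqref{fatou} with both signs and pass to the limit. Thus the
processes $\la M(\cdot\wedge\tau),e_i\ra$ are continuous martingales starting at $0$,
with brackets $\int_0^{\cdot\wedge\tau}\bar c_{ij}dt$. As
$\E\int_0^\tau\tr\bar c\,dt<\infty$, they are the coordinates of a continuous
martingale in $H$. In the same way,
$\Lambda(\cdot\wedge\tau)-\int_0^{\cdot\wedge\tau}\bar\varrho\,dt$ is a continuous
martingale. It has finite variation, so it vanishes.
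\end{proof}

\subsection{Proof of Theorem \ref{T1}}
In the first two steps we fix $R$ and show that $\bar\Delta=0$ a.e. on $\{t\le\tau\}$.

\smallskip
\textbf{Step 1 (Case (a)).} By Fatou's lemma, for a.e. $s$ there is a subsequence along
which $\E\one_{\{s<\tau_n\}}\psi(\|Y_n(s)\|)$ is bounded. The balls of $V$ are compact
in $H$, and $|X_n(s)|\le R$ for $s<\tau_n$. So along this subsequence
\begin{equation}\label{tail}
\lim_{k\to\infty}\limsup_n\E\one_{\{s<\tau_n\}}|Q_kX_n(s)|^2=0 .
\end{equation}
Fix such an $s$, together with $0<h<T-s$, $m\in\N$ and $v\in\bigcup_kH_k$. Let
$\varphi\ge0$ be bounded, continuous and $\cF_s^0$-measurable. Apply \eqref{dyn} on
$[s,s+h]$ to $u(y)=|Q_m(y-v)|^2$, and discard the non-negative terminal value. Since
$Q_m(y-v)=y-(Q_mv+P_my)$ and $\rho=0$, we get
\begin{multline*}
\int\varphi\,\one_{\{s<t\le(s+h)\wedge\tau\}}
\big(d-2\la a,Q_mv+P_mX(t)\ra+\tr_mc\big)d\mu_n\\
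\le\E\varphi(\Xi_n)\one_{\{s<\tau_n\}}|X_n(s)-v|^2+o(1).
\end{multline*}
On the left we use \eqref{fatou}, which applies by \eqref{Dlow} and \eqref{UI}. On the
right, \eqref{tail} reduces the norm to finitely many coordinates, and
$\one_{\{s\le\tau\}}$ is upper semicontinuous. Hence
\begin{multline}\label{touch}
\E\varphi\int_s^{s+h}\one_{\{t\le\tau\}}
\big(\bar d(t)-2\la\eta(t),Q_mv+P_mX(t)\ra+\tr_m\bar c(t)\big)dt\\
\le\E\varphi\,\one_{\{s\le\tau\}}|X(s)-v|^2 .
\end{multline}

This is an inequality between finite signed measures on $\cF_s^0$, so it holds when
$\varphi$ is an indicator. By addition it holds for $\cF_s^0$-measurable simple random
variables $v$ with values in $\bigcup_kH_k$. Take $\varphi=\one_{\{\|X(s)\|\le L\}}$,
and let $v\to X(s)$ boundedly in $V$ on this event. Since
$\E\int_0^\tau\|\eta\|_*dt<\infty$, we obtain \eqref{touch} with $v=X(s)$. The
right-hand side is then zero.

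The maps sending $t$ to $\one_{\{t\le\tau\}}$ times $\bar d$, $\tr_m\bar c$,
$\la\eta,P_mX\ra$ or $\eta$ are Bochner integrable, with values in $L^1(\Omega)$ or
$L^1(\Omega;V^*)$. Almost every $s$ is a Lebesgue point of all of them. Dividing by $h$
and letting $h\to0$ at such a point gives
\[
\E\one_{\{\|X(s)\|\le L,\ s\le\tau\}}
\big(\bar d(s)-2\la\eta(s),X(s)\ra+\tr_m\bar c(s)\big)\le0 .
\]
Let $m\to\infty$. As $L$ is arbitrary, \eqref{defect} gives $\bar\Delta=0$ a.e. on
$\{t\le\tau\}$.

\smallskip
\textbf{Step 2 (Case (b)).} It\^o's formula for $e^{-\Lambda_n}|X_n|^2$ yields
\[
\E e^{-\Lambda_n(\tau_n)}|X_n(\tau_n)|^2
+\E\int_0^{\tau_n}e^{-\Lambda_n}\big(D_n+\rho_n|Y_n|^2\big)dt\le|x_0|^2+\|r_n\|_{L^1}.
\]
By \eqref{Dlow}, \eqref{fatou} and lower semicontinuity,
\begin{equation}\label{up}
\E e^{-\Lambda(\tau)}|X(\tau)|^2+\E\int_0^\tau e^{-\Lambda}\bar d\,dt\le|x_0|^2 .
\end{equation}
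By (b) and \eqref{fatou}, $\E\int_0^\tau\|\eta\|_*\phi(\|X\|)dt<\infty$. By
\eqref{defect}, $2\la\eta,X\ra\le\bar d+\tr\bar c$. So Proposition \ref{Plow} applies
to $\tau$ and to each $\theta_r=\tau\wedge\inf\{t:\Lambda(t)>r\}$. Integrate
\eqref{low} for $\theta_r$ against $e^{-r}dr$ on $(0,\infty)$, and use
$\Lambda'=\bar\varrho$:
\[
\E e^{-\Lambda(\tau)}|X(\tau)|^2+\E\int_0^\tau e^{-\Lambda}
\big(\bar\varrho|X|^2+2\la\eta,X\ra-\tr\bar c\big)dt\ge|x_0|^2 .
\]
Subtracting this from \eqref{up} gives $\E\int_0^\tau e^{-\Lambda}\bar\Delta\,dt\le0$.
Again $\bar\Delta=0$ a.e. on $\{t\le\tau\}$.

\smallskip
\textbf{Step 3 (Construction of the solution).} Since $R$ is arbitrary, $\Delta=0$
$\mu$-a.e. By Lemma \ref{Ldef}, for a.e. $(t,\omega)$ the law of $(a,c)$ under
$\nu_{t,\omega}$ is carried by $\widehat\cG(t,X(t))$. This set is closed and convex, so
it contains the barycentre $(\eta,\bar c)$. The graph of $\cG$ is Borel. Hence the
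von Neumann--Aumann selection theorem \cite[Chapter III]{CV} gives a predictable
$\Sigma$ with $(\eta,\Sigma)\in\cG(t,X)$ and $\Sigma\Sigma^*=\bar c$ a.e. By Lemma
\ref{Lmp} and Proposition \ref{Arep}, $M=\int_0^\cdot\Sigma\,dW$ on an extension of the
stochastic basis. This is the required weak solution.

\smallskip
\textbf{Step 4 (Continuity and moments).} The function $\dist_H(\cdot,K_\lambda)$ has
weakly compact sublevel sets, so it is lower semicontinuous on $\R^\N$. In case (b),
\eqref{near} therefore shows that $\sup_{t\le\tau}|X-\pr_{K_\lambda}X|\to0$ in
probability as $\lambda\to\infty$. By \eqref{proj}, $X$ is continuous in $H$.

Finally assume \eqref{extra}. Put $Z=1+|X_n|^2$ and $k_n=C(f+r_n)$. Up to time
$\tau_n^n$,
\[
dZ+\psi\big((\|X_n\|-\eps_n)^+\big)dt\le k_nZ\,dt+d\mathsf m,\qquad
d\la\mathsf m\ra\le k_nZ^2dt,
\]
where $\mathsf m$ is a continuous martingale. Cut $[0,T]$ into intervals on which
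$\int k_ndt$ is small in terms of $p$. Their number is bounded in $n$. On each of them,
the Burkholder--Davis--Gundy inequality allows the right-hand side to be absorbed into
the finite quantity $\E\sup Z^{p/2}$. Iterating gives
\[
\E\sup_tZ^{p/2}+\E\Big(\int_0^{\tau^n_n}\psi\big((\|X_n\|-\eps_n)^+\big)dt\Big)^{p/2}
\le C_p(1+|x_0|^p).
\]
The functionals $\sup_t|X|$ and $\int_0^{\tau^R}\psi((\|X\|-\eps)^+)dt$ are lower
semicontinuous on $\Omega$. Letting $n\to\infty$, then $\eps\to0$ and $R\to\infty$, we
obtain \eqref{mom}. \qed

\subsection{Proof of Corollary \ref{C1}}\label{Scor}
For $a=v+B(t,x)$ with $v\in\cA(t,x)$,
\begin{equation}\label{cD}
D\ge2\la v,x\ra-2f(1+|x|^2)\ge2\delta\|x\|^\alpha-4f(1+|x|^2).
\end{equation}
This gives \HG4 and \eqref{extra}, with $\psi(s)=2\delta s^\alpha$ and $4f$ in place of
$f$. It also gives $\|B\|_*+\|\sigma\|_2^2=o(D)$.

For each $L$ there is $g\in L^1(0,T)$ such that every $z\in K_L$ admits $w\in\cA(t,z)$
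with $\|w\|_*^{\alpha'}\le g(t)$. By monotonicity,
$\la v,z\ra\le\la v,x\ra+\la w,z-x\ra$. Taking the supremum over $z$ and using Young's
inequality,
\[
L\|v\|_*\le\la v,x\ra+\|x\|^\alpha+L^\alpha+2g(t).
\]
Since $L$ is arbitrary, $\cA(t,\cdot)$ is bounded, and $\|v\|_*=o(D)$ by \eqref{cD}.
Hence \HG3 and (a) hold. By compactness, $\sigma(t,\cdot)$ is weak-to-strong
continuous. So Proposition \ref{Pminty}, with $A=0$, weight $1$ and
$\sigma(u,x)=\sigma(t,u)$, gives \HG2. Theorem \ref{T1} now applies.

To justify Remark \ref{Rfhl}, note that $\la v,z\ra\le\la w,z\ra$ for all
$w\in\cA(t,x+z)$. Taking $\|z\|\le1$ extends the bound on the minimal section to
$\|v\|_*^{\alpha'}\le CN(t,x)$ for all $v\in\cA(t,x)$. Thus (b) holds with
$\phi(s)=1+s$, and \eqref{mom} gives the integrability of $\eta$. \qed

\section{Non-existence}

\subsection{Main result}

\begin{theorem}\label{T2}
Let $\alpha>1$.
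\begin{enumerate}[(i)]
\item Let $\phi$ be a gauge for which \eqref{osg} fails. There are a compact triple
with $V,V^*$ uniformly convex, a point $x_0\in H$, and single-valued $\cA,B,\sigma$
with the following properties. Conditions \HG1--\HG4 hold with $\psi(s)=s^\alpha$,
$\sigma(t,\cdot)$ is continuous on $H$, and $\|a\|_*\phi(\|x\|)=O(D)$. Yet \eqref{sei}
has no weak solution on any interval $[0,T']$ with $T'>0$.
\item Corollary \ref{C1} is false for $\gamma=1$.
\item Theorem \ref{T1} becomes false if the trace in \eqref{qn} is multiplied by any
$\vartheta\in(0,1)$, even when both $(a)$ and $(b)$ hold.
\end{enumerate}
\end{theorem}

\begin{rem}
By Theorems \ref{T1} and \ref{T2}, the bound $\|a\|_*\phi(\|x\|)=O(D)$ guarantees
solvability under \HG1--\HG4 \emph{if and only if} $\phi$ satisfies \eqref{osg}. This
remains so within the class of compact triples. In particular, the condition on the
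noise in (a) cannot be dropped. The obstruction in (i) is caused by the noise, since the
same equation with $\sigma=0$ satisfies (a). The coefficients in (i) and (ii) depend on
time; we do not know whether there are autonomous examples.
\end{rem}

\subsection{Construction of the coefficients}
We use an energy cascade, as in dyadic fluid models \cite{KP}, to test whether a
coordinate $z$ vanishes. If $z=0$, the energy escapes to infinity. If $z\ne0$, a fixed
part of it is dissipated, and this triggers noise. We repeat the test at times
accumulating at $0+$, and increase $z$ exactly when it is found to be zero. No path can
obey this rule, as in Benardete's paradox \cite{Ben}.

Put $\omega_k=2^{-k}\phi(2^k)$ and $h_k=2^{-\alpha k}\omega_k$. Then
$\sum\omega_k<\infty$, and $h_{k+1}\le h_k/2$ by concavity. Let $\eps_j=4^{-j}$, and
choose integers $1\le k_1<k_2<\cdots$ with $\sum_{k\ge k_j-1}\omega_k\le\eps_j^2$.

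Define times $t_j\downarrow0$ as follows. The block $[t_{j+1},t_j]$ begins with
consecutive intervals
\[
I_{j,k_j},\ I'_{j,k_j},\ I_{j,k_j+1},\ I'_{j,k_j+1},\ \dots,
\]
where $I_{j,k}$ and $I'_{j,k}$ have length $h_k$. These accumulate at a time $s_j$, and
the block ends with $[s_j,t_j]$, of length $h_{k_j}$. Thus
$t_j\le10h_{k_j}\le5h_{k_j-1}<1$.

Let $H=\ell^2$, with coordinates $z$, $y_j$, $p_{j,k}$, $q_{j,k}$ for $j\ge1$ and
$k\ge k_j$. Each coordinate $x_i$ has a weight $w_i$ and a threshold $l_i(t)$:
\[
\begin{array}{c|cccc}
x_i&z&y_j&p_{j,k}&q_{j,k}\\\hline
w_i&1&2^j&2^k&w_{j,k}:=(\eps_j^{2-\alpha}/h_k)^{1/\alpha}\\
l_i(t)&1&2^{-j}\one_{[t_{j+1},t_j]}(t)&\eps_j\one_{\{|t-s_j|\le5h_{k-1}\}}&0
\end{array}
\]
Let $V$ have the norm $\|x\|=(\sum_i|w_ix_i|^\alpha)^{1/\alpha}$. Since
$w_{j,k}\ge2^k$, we have $\sum w_i^{-2}<\infty$, and $V\subset H$ is compact. (The size
of the embedding constant plays no role.) Define
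\[
\cA(t,x)_i=w_i^\alpha\big((|x_i|-l_i(t))^+\big)^{\alpha-1}\operatorname{sign}x_i .
\]
This is the gradient of a finite convex function, and
\[
\|\cA(t,x)\|_*\le\|x\|^{\alpha-1},\qquad
\la\cA(t,x),x\ra\ge2^{1-\alpha}\|x\|^\alpha-\sum_i(w_il_i(t))^\alpha .
\]
The last sum is integrable in $t$, because $2^{\alpha k}h_{k-1}=2^\alpha\omega_{k-1}$.

Let $\chi_k:\R\to[0,1]$ be continuous, equal to $0$ for $|z|\le2^{-k-1}$ and to $1$ for
$|z|\ge2^{-k}$. Let $U=\R$, and abbreviate $p=p_{j,k}$, $\tilde p=p_{j,k+1}$,
$q=q_{j,k}$, $w=w_{j,k}$. The only non-zero components of $B$ and $\sigma$ are
\begin{align*}
&\text{on }I_{j,k}:&&B_p=\frac{\chi_k(z)}{h_k}q,\quad
B_q=-\frac{\chi_k(z)}{h_k}p+w^\alpha|q|^{\alpha-2}q,\quad\sigma_{y_j}=|wq|^{\alpha/2};\\
&\text{on }I'_{j,k}:&&B_p=\frac{\pi}{2h_k}\tilde p,\quad B_{\tilde p}=-\frac{\pi}{2h_k}p;\\
&\text{on }[s_j,t_j]:&&B_z=-\big(1-\eps_j^{-3}|y_j|\big)^+ .
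\end{align*}
The initial point has $p_{j,k_j}=\eps_j$ for all $j$, and all other coordinates zero.

\begin{lemma}
These coefficients satisfy \HG1--\HG4, and $\|a\|_*\phi(\|x\|)=O(D)$.
\end{lemma}

\begin{proof}
At each time, $B$ and $\sigma$ are continuous functions of finitely many coordinates. So
Proposition \ref{Pminty} gives \HG2 with $E=\{0\}$. We have
$\|\sigma\|_2^2\le\|x\|^\alpha$ and $2\la B,x\ra-\|\sigma\|_2^2\ge-2|x|$. This gives
\HG4 and $\|x\|^\alpha+\|\sigma\|_2^2=O(D)$.

Let $g=2^{\alpha k}$ on $I_{j,k}\cup I'_{j,k}$, and $g=0$ elsewhere. Then
$\int g\,dt\le2\sum_j\eps_j^2<\infty$. On these intervals
\[
\|B(t,x)\|_*\le\frac{C|x|}{2^kh_k}+\|x\|^{\alpha-1}
=\frac{C|x|\,g(t)}{\phi(2^k)}+\|x\|^{\alpha-1},
\]
and elsewhere $\|B\|_*\le1$. Thus $\|a\|_*=o(D)$. By concavity, $\phi(s)\le C(1+s)$ and
$\phi(s)\le\phi(2^k)\max\{1,2^{-k}s\}$. Young's inequality then gives
$\|a\|_*\phi(\|x\|)\le C(1+|x|)(1+g(t)+\|x\|^\alpha)$.
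\end{proof}

\subsection{Proof of main result}
\textbf{Proof of (i).} Suppose that a weak solution exists on $[0,T']$, and consider
only $j$ with $t_j\le T'$. Since $|z(t)|\le t<1$ on $[0,t_j]$, the operator $\cA$ does
not act on $z$. So $z$ is constant on $[t_{j+1},s_j]$, with value $z_j:=z(t_{j+1})$.

Given $z_j$, the coordinates $p_{j,k},q_{j,k}$ solve on each subinterval
finite-dimensional monotone ordinary differential equations. These have unique forward
solutions, which we now describe. The coordinate $p_{j,k_j}$ equals $\eps_j$ until time
$t_{j+1}$. Every other coordinate $p_{j,k}$ or $q_{j,k}$ stays zero until $B$ first acts
on it. The sum of the squares of these coordinates does not increase. By the choice of
thresholds, $\cA$ therefore does not act on $p_{j,k}$ before the end of $I'_{j,k}$. On
$I'_{j,k}$ the value of $p_{j,k}$ is transferred to $p_{j,k+1}$. On $I_{j,k}$, measuring
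time in units of $h_k$ and amplitudes in units of $\eps_j$, we get
\begin{equation}\label{ode}
\dot p=-\chi q,\qquad\dot q=\chi p-2|q|^{\alpha-2}q\quad\text{on }[0,1],\qquad
q(0)=0,\quad\chi=\chi_k(z_j).
\end{equation}

Consequently $\sigma_{y_j}(t,X(t))$ is a deterministic function of $t$ and $z_j$. The
quantity $v_j=\int\sigma_{y_j}^2dt$ equals $\eps_j^2$ times the sum of
$\int_0^1|q|^\alpha ds$ over all steps \eqref{ode}. The energy balance of \eqref{ode}
gives $v_j\le\eps_j^2$. If $z_j=0$, then $v_j=0$.

If $z_j\ne0$, let $k\ge k_j$ be the first index with $\chi_k(z_j)>0$. That step starts
from $p=1$, and $\chi_{k+1}(z_j)=1$. Consider two consecutive steps \eqref{ode}, started
from $p=1$, with parameters $\chi\in[0,1]$ and $1$. Their total contribution is
continuous in $\chi$. It is positive: through the first step if $\chi>0$, and through
the second if $\chi=0$. So it has a minimum $c_0>0$ depending only on $\alpha$, and
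\begin{equation}\label{vj}
v_j=0\ \text{ if }z_j=0,\qquad c_0\eps_j^2\le v_j\le\eps_j^2\ \text{ if }z_j\ne0 .
\end{equation}

Let $M_j=\int_0^\cdot\sigma_{y_j}dW$. Conditionally on $\cF_{t_{j+1}}$, the variable
$M_j(s_j)$ is centred Gaussian with variance $v_j$. Hence
\[
\PP\big(\sup|M_j|\ge2^{-j}\big)\le4^{-j},\qquad
\PP\big(z_j\ne0,\ |M_j(s_j)|<\eps_j^3\big)\le c_0^{-1/2}\eps_j^2 .
\]
By the Borel--Cantelli lemma, almost surely neither event occurs for large $j$. For such
$j$, the operator $\cA$ does not act on $y_j$ during the block, so $y_j=M_j$ there. The
definition of $B_z$ then gives
\[
z(t_{j+1})=0\ \Longrightarrow\ z(t_j)>0,\qquad\quad
z(t_{j+1})\ne0\ \Longrightarrow\ z(t_j)=z(t_{j+1}).
\]
In either case $z(t_j)\neq0$. So the second case occurs for all large $j$, and $z(t_j)$
is eventually a non-zero constant. This contradicts $z(t_j)\to z(0)=0$.

\smallskip
\textbf{Proof of (ii).} Take $\phi=1$ and $\sigma=0$, and add on $I_{j,k}$ the component
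$B_{y_j}=-|wq|^\alpha/\max\{1,|y_j|\}$. We still have $\la B,x\ra\ge-|x|$, and all
hypotheses of Corollary \ref{C1} hold with $\gamma=1$. Now $y_j(s_j)=v_j$, and
\eqref{vj} leads to the same contradiction.

\smallskip
\textbf{Proof of (iii).} We use a bounded version of the classical example violating
stochastic parabolicity (see \cite{KR,BrV}). On the circle let $H=L^2$, $V=H^1$,
$U=\R$, $L^2=2/\vartheta$, and
\[
\cA(u)=-u'',\qquad B=0,\qquad\sigma(u)=\frac{Lu'}{\max\{1,|u'|\}} .
\]
The noise is uniformly bounded, so \HG1, \HG3, \HG4, (a) and (b) hold. Projection onto
the unit ball of $H$ is a contraction, so Proposition \ref{Pminty} applies to
$(\cA,\sqrt\vartheta\sigma)$. This is precisely the modified form of \HG2 for
$(\cA,\sigma)$.

Choose $x_0\in V\setminus C^\infty$ with $|x_0'|\le1$. Suppose that $X$ is a solution,
and put $m=L/\max\{1,|X'|\}$. It\^o's formula for the Fourier coefficients gives
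\[
|\widehat X_k(t)|^2=|\widehat{x}_{0,k}|^2e^{k^2\mathsf s(t)},\qquad
\mathsf s(t)=\int_0^t(m^2-2)dr .
\]
Since $X(t)\in H$ and $x_0$ is not smooth, $\mathsf s\le0$. Then $|X'|\le1$, so $m=L$ and
$\mathsf s(t)=(L^2-2)t>0$ for $t>0$. This is a contradiction. \qed

\section{Examples/Applications}

\subsection{Multi-valued quasilinear equations with gradient noise}\label{Sq}
Let $\mathcal O\subset\R^d$ be open and bounded, and let $p>\max\{1,2d/(d+2)\}$. Take
$V=W_0^{1,p}(\mathcal O)$, $H=L^2(\mathcal O)$ and $U=\ell^2$, and consider
\begin{equation}\label{ql}
dX\in\dv\big(\Phi(\nabla X)+\mathsf a(X,\nabla X)\big)dt+\sum_kh_k(X,\nabla X)d\beta_k .
\end{equation}
Here $\Phi$ is maximal monotone with domain $\R^d$, and
$\mathsf a:\R\times\R^d\to\R^d$ and $h:\R\times\R^d\to\ell^2$ are continuous. We assume
that for some $\delta>0$ and all $u\in\R$, $\varphi\in\Phi(\zeta)$,
$\varphi'\in\Phi(\zeta')$,
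\begin{gather*}
|\varphi|^{p'}+|\mathsf a(u,\zeta)|^{p'}+|h(u,\zeta)|^2\le C(1+|u|^2+|\zeta|^p),\\
2(\varphi+\mathsf a(u,\zeta))\cdot\zeta-|h(u,\zeta)|^2\ge\delta|\zeta|^p-C(1+|u|^2),\\
2\big(\varphi-\varphi'+\mathsf a(u,\zeta)-\mathsf a(u,\zeta')\big)\cdot(\zeta-\zeta')
\ge|h(u,\zeta)-h(u,\zeta')|^2 .
\end{gather*}

\begin{theorem}\label{Tq}
For every $x_0\in L^2(\mathcal O)$, \eqref{ql} has a weak solution with continuous paths
in $L^2(\mathcal O)$.
\end{theorem}

\begin{proof}
The operator $\cA=-\dv\Phi(\nabla\cdot)$ is bounded and maximal monotone with domain $V$
(cf.\ \cite[Section 5.2]{FHL}). Put $A(u,x)=-\dv\mathsf a(u,\nabla x)$ and
$\sigma(u,x)=h(u,\nabla x)$. These maps are continuous on $H\times V$, and $V\subset H$
is compact. The third assumption gives \eqref{semi} with $N=1$, so \HG2 holds. The first
two give \HG3, \HG4, and (b) with $\phi(s)=1+s$.
\end{proof}

\begin{rem}
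The $\Phi$-Laplace inclusion in \cite{FHL} has $\mathsf a=0$ and $H$-continuous noise.
Theorem \ref{Tq} needs no modulus of continuity in $u$, so \eqref{ql} need not be locally
monotone. Unlike \cite{BV}, which treats systems, it needs no linearity in $\nabla X$, no
symmetry, and no smoothness of $x_0$.
\end{rem}

\subsection{Three-dimensional Bingham fluids}
Let $\mathcal O\subset\R^3$ be a bounded Lipschitz domain. Let $V$ consist of the
divergence-free fields in $H_0^1(\mathcal O)^3$, let $H$ be its closure in $L^2$, and let
$\mathsf P$ be the projection onto $H$. For a viscosity $\nu>0$ and a yield stress
$\tau_*\ge0$ put
\[
j(u)=\int_{\mathcal O}\Big(\frac\nu2|\nabla u|^2+\frac{\tau_*}2|\nabla u+\nabla u^\top|\Big),
\]
and consider
\begin{equation}\label{bing}
dX+\big[\partial j(X)+(X\cdot\nabla)X\big]dt\ni\sum_k\mathsf P(\xi_k\cdot\nabla)X\,d\beta_k .
\end{equation}

\begin{theorem}
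Let $\xi_k$ be measurable vector fields with
$\kappa:=\operatorname{ess\,sup}\sum_k|\xi_k|^2<2\nu$. Then \eqref{bing} has a weak
solution for every $x_0\in H$.
\end{theorem}

\begin{proof}
The convective term $B$ is weak-to-strong continuous, $\la B(u),u\ra=0$, and
$\|B(u)\|_*\le C|u|^{1/2}\|u\|^{3/2}$. Hence
$D\ge(2\nu-\kappa)\|\nabla u\|_{L^2}^2$, and \HG3 and \HG4 hold. Proposition
\ref{Pminty}, with the noise placed in the second argument of $\sigma$, gives \HG2.

For fixed $v$, the linear map $u\mapsto\sigma(u)^*v$ from $V$ to $\ell^2$ is
Hilbert--Schmidt, because $\sum_k\int_{\mathcal O}|\xi_k|^2|v|^2<\infty$. By Ehrling's
lemma, $\|\sigma(u)^*v\|_{\ell^2}\le\eps\|u\|+C_\eps|u|$ for all $\eps>0$. So (a) holds.
\end{proof}

Here $\alpha=2$ and $B$ has growth exponent $3/2>\alpha-1$. Thus \eqref{bing} lies
outside \cite{FHL} even if the transport noise is replaced by an additive one.

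\subsection{Discontinuous coefficients}
We keep the triple of Subsection \ref{Sq}.

\emph{Non-degenerate noise.} Let $\Phi$ satisfy the assumptions there with
$\mathsf a=0$ and $h=0$. Let $\Pi$ be the orthogonal projection onto a
finite-dimensional $E\subset V$. Let $\nu:[0,T]\times E\to[\delta,\delta^{-1}]$ and
$\varsigma:[0,T]\times E\to\mathcal L_2$ be Borel and uniformly bounded, with
$\|\varsigma^*v\|_U\ge\delta|v|$ for $v\in E$. By Remark 3.1(iii) and Theorem
\ref{T1}(b), the inclusion
\[
dX\in\nu(t,\Pi X)\dv\Phi(\nabla X)dt+\varsigma(t,\Pi X)dW
\]
has a weak solution. So both the diffusivity and the noise may be switched by an
arbitrary measurable rule based on finitely many observations, and the rule need not be
convexified.

\emph{Multi-valued noise.} Write \eqref{ql} as $F\times\{\sigma\}$, and let $\mathsf H$
be the Heaviside graph, with $\mathsf H(0)=[0,1]$. A noise that is switched on above a
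given energy is described by
\[
\cG(x)=F(x)\times\{s\sigma(x):s\in\mathsf H(|x|-1)\}.
\]
The sets $\widehat\cG(x)$ are closed and convex, and $D$ can only increase. To check
\HG2, let $b_n=s_n\sigma(x_n)$. Pass to a subsequence with $s_n\to s\in\mathsf H(|x|-1)$
and $(\sigma\sigma^*)(x_n)\to c'$ weakly. Then $c=s^2c'$, and
$\tr(b_nb_n^*-c)\le\tr((\sigma\sigma^*)(x_n)-c')+o(1)$. So \HG2 is inherited from
\eqref{ql}, and Theorem \ref{T1}(b) gives a weak solution.

\section{Appendix}

We state three classical results in the form used above.

\begin{proposition}[{\cite[Theorem 6.1.7]{SV}}]\label{Asv}
Let $\beta(t,y)\in\R^n$ and $0\le c(t,y)\in\R^{n\times n}$ be Borel, and continuous in
$y\in\R^n$. Suppose that on each ball they are dominated by an integrable function of
$t$. Then $dZ=\beta\,dt+c^{1/2}dW$ has, from every starting point, a weak solution up to
its exit from any given ball.
\end{proposition}

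The cited theorem concerns bounded coefficients. A cut-off in $y$ and a deterministic
time change reduce the present statement to it.

\begin{proposition}[Krylov's estimate, \cite{K86}]\label{Akr}
Let $Z$ be a continuous semimartingale in $\R^m$ with drift $\int\beta\,dt$ and
covariance $\int c\,dt$. Let $\theta\le T$ be a stopping time with $|Z|\le R$ on
$[0,\theta]$ and $\E\int_0^\theta(|\beta|+\tr c)dt\le C_0$. Then for all Borel $u\ge0$,
\[
\E\int_0^\theta(\det c)^{1/(m+1)}u(t,Z(t))dt\le
C(m,R,T,C_0)\,\|u\|_{L^{m+1}([0,T]\times\R^m)} .
\]
\end{proposition}

\begin{proposition}[{\cite[Theorem 2]{On}}]\label{Arep}
Let $M$ be a continuous local martingale in $H$ with $M(0)=0$ and covariance
$\int_0^\cdot\Sigma\Sigma^*dt$, where $\Sigma$ is progressively measurable in
$\mathcal L_2$. On an extension of the stochastic basis there is a cylindrical Wiener
process $W$ on $U$ with $M=\int_0^\cdot\Sigma\,dW$.
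\end{proposition}

\end{document}
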